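# 2D Magnetic Schrödinger Operator: Pointwise Spectral Asymptotics with the Optimal Remainder

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the two-dimensional Schrödinger operator with Planck constant $h$, a non-vanishing magnetic field of strength $\mu\le h^{-1}$ and a non-vanishing drift, we determine the spectral function on the diagonal up to $O(\mu^{-1}h^{-1}+\mu^{2/3}h^{-1/3})$. No local formula has a smaller remainder. This improves Ivrii's estimates throughout the range $h^{-1/4}\ll\mu\ll h^{-1}$.

## 0. Introduction

Let $A$ be a self-adjoint operator in $L^2(X)$, where $B(0,1)\subset X\subset\mathbb R^2$. We assume that its domain contains $C_0^\infty(B(0,1))$ and that on this space
$$A=\sum_{j,k}P_jg^{jk}P_k+V,\qquad P_j=hD_j-\mu V_j.\tag{0.1}$$
The coefficients are real and bounded with all derivatives, and $(g^{jk})$ is symmetric and uniformly positive. Put
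$$F_{12}=\partial_1V_2-\partial_2V_1,\qquad F=F_{12}\det(g^{jk})^{1/2},\qquad W=V/F.$$
Our standing hypothesis is
$$F\ge\epsilon,\qquad|\nabla W|\ge\epsilon\qquad\text{in }B(0,1).\tag{0.2}$$
Earlier work also requires
$$V\le-\epsilon\qquad\text{in }B(0,1).\tag{0.3}$$
We study $e(x,x,0)$, where $e(x,y,\tau)$ is the kernel of $E(\tau)=\mathbf 1_{(-\infty,\tau]}(A)$.

Under (0.2) a classical particle circles around a centre which drifts along a level line of $W$. About $\mu$ trajectories from $x$ loop back to $x$, and each adds an oscillating term to $e(x,x,0)$. Ivrii [I1] treated these terms one at a time; see also [I2, I3]. Under (0.2) and (0.3), for $x\in B(0,\frac12)$ and $1\le\mu\le h^{-1/2}$, he proved [I2, Theorem 5.5.1(i)]
$$\Bigl|e(x,x,0)-\frac{|V(x)|}{4\pi h^2\det(g^{jk}(x))^{1/2}}\Bigr|\le C\bigl(\mu^{-1}h^{-1}+\mu^{1/2}h^{-1/2}+\mu^2h^{-1/2}\bigr).\tag{0.4}$$
His main theorem [I1, §2.7] adds correction terms and a comparison with a pilot-model operator. However many corrections are taken, its remainder contains the term in the middle column below. We know of no later improvement.

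| Range | Remainder in [I1] | This paper |
|---|---|---|
| $1\le\mu\le h^{-1/4}$ | $\mu^{-1}h^{-1}$ | shown to be optimal |
| $h^{-1/4}\le\mu\le h^{-2/5}$ | $\mu^{1/3}h^{-2/3}$ | $\mu^{-1}h^{-1}$ |
| $h^{-2/5}\le\mu\le h^{-1/2}$ | $\mu^{5/3}h^{-1/3}$ | $\mu^{2/3}h^{-1/3}$ |
| $h^{-1/2}\le\mu\le h^{-1}$ | $\mu^{-1/3}h^{-4/3}$ | $\mu^{2/3}h^{-1/3}$ |

For example, at $\mu=h^{-1/2}$ the remainder drops from $h^{-7/6}$ to $h^{-2/3}$. The new remainder is also below the Tauberian estimate $\mu^{-1}h^{-1}+\mu^{1/2}h^{-1/2}$ of [I1] when $h^{-1/3}\ll\mu\ll h^{-1}$.

More precisely, put
$$\hbar=\mu h,\qquad\lambda=\mu^{-2},\qquad\nu=h/\mu=\lambda\hbar,\qquad R(t)=\hbar^{-1}+\nu^{-1/2}(1+|t|/\hbar)^{-1/6}.\tag{0.5}$$
For any $\delta>0$ and $h^{-\delta}\le\mu\le h^{-1}$ we prove, **without (0.3)**, that $e(x,x,0)$ equals a sum over Landau levels up to $O(R(V(x)))$ (Theorem 2.9). The sum involves two polynomials, computed from the derivatives of the coefficients at $x$. For $\mu\ge h^{-1/2}$ we give them in closed form. In its range, the theorem solves the problem of removing (0.3) posed in [I1, §2.8]. For $\mu\le h^{-\delta}$ we rely on (0.4), so we do not remove (0.3) there.

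The Birkhoff normal form that we start from is due to Ivrii (see [I3]) and Raymond–Vũ Ngọc [RV]. We extend it to a simultaneous normal form of the energy surface and the cotangent fibre over $x$, which accounts for all loops at once. A resolvent argument then compares spectral projectors without logarithmic loss. The Hermite formula for constant crossed fields is known [KBK, I1]. The lowest Landau level gives an error function, as in the work of Zelditch–Zhou [ZZ] on partial Bergman kernels. Sup-norm bounds for a constant field on hyperbolic surfaces appear in [CL].

### Plan of the paper

Section 1 contains the density estimate and the lower bound, both for the pilot-model. Section 2 reduces the general operator to a model and ends with the main theorem and open problems. Constants depend only on $\delta$ and on the bounds for the coefficients, and $h$ is small.

## 1. Pointwise asymptotics: the pilot-model

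### 1.1. Spectral function

Let $\upsilon_m$, $m\ge0$, be the normalized Hermite functions, and put
$$\phi_m(y)=\nu^{-1/4}\upsilon_m(y/\sqrt\nu),\qquad s_m=(2m+1)\hbar,\qquad I_m=\lambda s_m.$$
Then $(\nu^2D^2+y^2)\phi_m=I_m\phi_m$. Consider
$$\bar A=h^2D_1^2+(hD_2-\mu x_1)^2+V_0+x_1.\tag{1.1}$$
Completing the square shows that its generalized eigenfunctions are $e^{ix_2(y+\lambda/2)/\nu}\phi_m(x_1-y)$. The eigenvalues are $s_m+\bar w(y)$, where $\bar w(y)=V_0+y+\lambda/4$. Hence in $\mathbb R^2$
$$\bar e(0,0,\tau)=\frac1{2\pi\nu}\sum_m\int_{s_m+\bar w(y)\le\tau}\phi_m(y)^2\,dy.$$
For a general operator the principal part will be
$$\mathcal E[w,\rho]=\frac{\mu}{2\pi h}\sum_{m\ge0}\int_{\{|y|\le1,\ s_m+w(y)\le0\}}\rho(I_m,y)\,\phi_m(y)^2\,dy.\tag{1.2}$$

### 1.2. Density estimate

Let $\Xi_m=\phi_m^2+I_m^{-1}(\nu\phi_m')^2$, so that $\int\Xi_m=3/2$. Put $G=I_m-y^2$ and $d=(\nu|y|)^{2/3}$. The classical bounds for Hermite functions [AW] and the recurrence expressing $\upsilon_m'$ through $\upsilon_{m\pm1}$ give
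$$\Xi_m(y)\le C\begin{cases}\bigl(G+(\nu^2I_m)^{1/3}\bigr)^{-1/2},&G\ge0,\\ d^{-1/2}(1+|G|/d)^{-2},&G\le0,\\ \nu^{-1/2}e^{-cy^2/\nu},&y^2\ge6I_m.\end{cases}\tag{1.3}$$

**Proposition 1.1.** *Suppose that $c\le w'\le C$ and $\lambda|w''|\le1$ on an interval containing $0$. For $\tau\in\mathbb R$ let $y_m$ be the solution of $s_m+w(y_m)=\tau$ in this interval, when it exists. Then*
$$\sum_m\Xi_m(y_m)\le CR(\tau-w(0)).$$

*Proof.* Put $t=\tau-w(0)$ and $G(y)=\lambda(\tau-w(y))-y^2$. Then $G(y_m)=I_m-y_m^2$ and $-3\le G''\le-1$. Extend $G$ to $\mathbb R$ with these bounds. The points $y_m$ are $c\hbar$-separated, so we can compare sums with integrals on intervals of monotonicity. Let
$$J=\min_m\max(I_m,y_m^2)\ge\nu.$$

The points with $G\ge0$ lie between the zeros $a\le b$ of $G$. There $G\ge\frac12(y-a)(b-y)$, so $\int_a^bG^{-1/2}\le C$. By (1.3), the two outermost points contribute at most $C(\nu^2J)^{-1/6}$ and the others at most $C\hbar^{-1}$.

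The points with $G<0$ satisfy $y_m^2\ge J$. Group them into zones $r\le|y|\le2r$, where $r=2^j\sqrt J$, and put $d_r=(\nu r)^{2/3}$. One zone contributes at most
$$Cd_r^{-1/2}\Bigl(1+\hbar^{-1}\int_{r\le|y|\le2r}(1+|G|/d_r)^{-2}dy\Bigr).$$
The integral is $O(d_r^{1/2})$ because $|G''|\ge1$. It is $O(d_r/r)$ if $|G'|\ge cr$ in the zone. This holds for all but boundedly many $r$, since $|G'(y)|\ge|y-y_*|$, where $y_*$ is the maximum point of $G$. As $d_r^{1/2}/r=(\nu/r^2)^{1/3}$, summation over $r$ again gives $C\hbar^{-1}+C(\nu^2J)^{-1/6}$.

If $\lambda\ge\hbar$, then $(\nu^2J)^{-1/6}\le\nu^{-1/2}\le\hbar^{-1}$. If $\lambda\le\hbar$, then $\lambda^2\le\nu\le J$. In this case $\lambda|t|\le I_m+C\lambda|y_m|$ gives $J\ge c\nu(1+|t|/\hbar)$. The claim follows in both cases. ∎

### 1.3. Sharpness

**Proposition 1.2.** *Let $1\le\mu\le h^{-1}$ and $t_0\ge128(\hbar+\lambda)$. There are $V_0\in[-2t_0,-t_0]$ and two self-adjoint operators, both equal to (1.1) in $B(0,1)$, whose values $e(0,0,0)$ differ by at least $cR(V_0)$.*

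*Proof.* Put $y_m=-V_0-\lambda/4-s_m$ and $\mathcal D(V_0)=\sum_m\phi_m(y_m)^2$.

At least $t_0/(8\hbar)$ indices $m$ have $s_m\in[\frac54t_0,\frac74t_0]$. For each of them, $y_m$ covers the interval $\{y^2\le I_m\}$ as $V_0$ runs through $[-2t_0,-t_0]$. This interval carries at least half of the mass of $\phi_m^2$, because $\int y^2\phi_m^2=I_m/2$. So the mean of $\mathcal D$ is at least $c\hbar^{-1}$.

The same interval contains the maximum of $\phi_m^2$. By the Plancherel–Rotach asymptotics [Sz, Theorem 8.22.9], this maximum is at least $c\nu^{-1/2}(2m+1)^{-1/6}$. Hence $\mathcal D(V_0)\ge cR(V_0)$ for some $V_0$, which we fix.

Choose $\ell\in[2,2+\pi]$ with $\mu^2\ell\in\pi\mathbb Z$. Consider (1.1) in the strip $|x_2|<\ell/2$ with boundary conditions quasi-periodic in $x_2$, with multiplier $e^{i\theta}$. Now $y$ runs over the lattice $\Lambda_\theta=\nu(2\pi\mathbb Z+\theta)/\ell-\lambda/2$, and
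$$e_\theta(0,0,0)=\ell^{-1}\sum_m\ \sum_{y\in\Lambda_\theta,\ y\le y_m}\phi_m(y)^2.$$
By the choice of $\ell$, the difference $y_m-y_{m+1}=2\hbar$ is a multiple of the lattice spacing. So all $y_m$ belong to $\Lambda_{\theta_0}$ for one value $\theta_0$. By (1.3) and dominated convergence, $e_{\theta_0}(0,0,0)-e_\theta(0,0,0)\to\mathcal D(V_0)/\ell$ as $\theta\downarrow\theta_0$. ∎

**Remark 1.3.** (i) In the plane, $\partial_\tau\bar e(0,0,\tau)=\mathcal D(V_0-\tau)/(2\pi\nu)$. Its maximum over $256\le\tau-V_0\le512$ is therefore of order $h^{-2}+\mu^{5/3}h^{-4/3}$. Thus the bound $\mu^{3/2}h^{-3/2}$ is not sharp for $h^{-1/3}\ll\mu\ll h^{-1}$. This answers the question at the end of [I1, §1.6].

(ii) For the Schrödinger–Pauli model $\bar A-(2n+1)\hbar$, with $n$ fixed and $\hbar\ge1$, level $n$ alone gives a jump of order $\nu^{-1/2}$. So the remainder $\mu^{1/2}h^{-1/2}$ of [I1] for $\mu h\ge1$ is optimal.

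## 2. Pointwise asymptotics: general operators

Let $0<\delta\le\frac12$ and $h^{-\delta}\le\mu\le h^{-1}$. Then $h^2\le\nu\le\lambda\le h^{2\delta}$. Fix a point of $B(0,\frac12)$, move it to the origin, and choose the gauge so that $V_j(0)=0$. Write $R=R(V(0))$.

A quantity is *negligible* if it is $O(h^M)$, where $M$ can be made as large as needed by increasing the order $N$ of the normal form below. We use the semiclassical calculus of [Zw] with Planck constant $\nu$, and $\operatorname{Op}$ denotes Weyl quantization. Up to $\nu^2$ times a smooth function of $x$, the symbol of $\lambda A$ is
$$p=\sum g^{jk}(\xi_j-V_j)(\xi_k-V_k)+\lambda V.$$

### 2.1. Classical dynamics

On $T^*\mathbb R^2$ use the canonical coordinates
$$z=\xi_2-x_1,\quad\zeta=-\xi_1,\quad y=\xi_2,\quad\eta=\xi_1-x_2,\tag{2.1}$$
and put $I=z^2+\zeta^2$. The fibre over the origin is
$$L=\{x=0\}=\{y=z,\ \eta=-\zeta\}.$$
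We give each coordinate weight $1$ and $\lambda$ weight $2$. By $O_k$ we denote a smooth function bounded by $C(I+|\lambda|)^{k/2}$ for $(y,\eta)$ in a fixed neighbourhood of $0$.

**Proposition 2.1.** *For every $N$ there are canonical maps $\Phi=\Phi_\lambda$ of a fixed neighbourhood of the origin, smooth in $\lambda$, with $\Phi_0(0)=0$, such that*
$$\Phi(L)\subset L,\qquad p\circ\Phi=q(I,y,\eta,\lambda)\bigl(I+\lambda w(y)\bigr)+O_N.\tag{2.2}$$
*Here $q\ge c$ is smooth and is polynomial in $I$. The function $w$ is a polynomial in $(y,\lambda)$ with $w(0)=W(0)+O(\lambda)$ and $w'\ge c$ near $0$. Each Taylor coefficient of $w$ and $\Phi$ is determined by finitely many derivatives of the coefficients of $A$ at the origin.*

*Proof. Step 1: Birkhoff form* (cf. [RV]). Let $\pi_1,\pi_2$ be the components of $(\xi_j-V_j)$ in an orthonormal frame. On $\Sigma=\{\pi_1=\pi_2=0\}$ their Poisson bracket is $\pm F$. The Darboux–Weinstein theorem gives canonical coordinates in which $\Sigma=\{z=\zeta=0\}$ and
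$$p=FI+\lambda V+O_3,$$
where $F$ and $V$ are evaluated at the point $(y,\eta)$ of $\Sigma$.

Let $g$ be a polynomial in $(z,\zeta,\lambda)$ of weight $k\ge3$ with coefficients smooth in $(y,\eta)$. Its time-one flow changes $p$ by $F\{g,I\}+O_{k+1}$. This removes all terms of weight $k$ in $(z,\zeta,\lambda)$ except their average over rotations of $(z,\zeta)$. By induction, $p=f(I,y,\eta,\lambda)+O_N$.

*Step 2: the energy surface.* At $I=\lambda=0$ we have $f=0$ and $\partial_If=F>0$. Hence
$$f=q\,\bigl(I+\lambda\widetilde W(y,\eta,\lambda)\bigr),\qquad q>0,\qquad\widetilde W|_{\lambda=0}=W.$$
By (0.2), a $\lambda$-dependent canonical change of $(y,\eta)$ makes $\widetilde W=W(0)+y$.

Let $L'$ be the original fibre in the new coordinates. At $\lambda=0$ it is transversal to $\Sigma$, so it is the graph of an area-reversing map $(z,\zeta)\mapsto(y,\eta)$. A rotation of $(z,\zeta)$ and a map $(y,\eta)\mapsto(ay,a^{-1}\eta+a'y)$ with $a>0$ make $L'$ tangent to $L$ at the origin when $\lambda=0$.

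*Step 3: the fibre, to finite order.* Now $L'=\{x=\partial_\xi S(\xi,\lambda)\}$, where $S$ starts at weight $3$. Regard its lowest homogeneous part as a polynomial in $(z,\zeta,\lambda)$ on $L$. Substituting $\zeta^2=I-z^2$, we see that it is the restriction to $L$ of a homogeneous polynomial
$$g=g_0(I,y,\lambda)+g_1(I,y,\lambda)\,\eta.\tag{2.3}$$
By the Hamilton–Jacobi equation, composing with the flow of $g$ removes this part of $S$ and creates only terms of higher weight.

This flow preserves $I$, and hence the class $O_N$. It sends $y$ to a function of $(I,y,\lambda)$ and $\eta$ to a function of $(I,y,\eta,\lambda)$. So $I+\lambda w(y)$ becomes $I+\lambda\tilde w(I,y,\lambda)$. Solving for $I$ writes this as a positive factor times $I+\lambda w_{\rm new}(y,\lambda)$. The form (2.2) of the symbol is therefore preserved. Repeat until $S$ starts at weight $N+2$.

*Step 4: the fibre, exactly.* Change $y$ by terms of weight greater than $N$, and $\eta$ accordingly, so that $w$ becomes its own Taylor polynomial. Then $L'$ is the graph of an area-reversing map $\Theta=\Theta_0+O_N$, where $\Theta_0(z,\zeta)=(z,-\zeta)$.

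Apply the canonical map $\Theta^{-1}\Theta_0=\mathrm{id}+O_N$ to $(z,\zeta)$ alone. It takes $L$ to $L'$ and changes the symbol by $O_N$. Finally, replace $q$ by its Taylor polynomial in $I$.

All steps use only flows and the implicit function theorem. They are uniform in the data and can be performed on Taylor series at the origin. ∎

Let $\mathcal J(z,\zeta)$ be the Jacobian of $\Phi|_L$ with respect to $d\xi=dz\,d\zeta$. Take the Taylor polynomial of weight $N$ of
$$\tfrac12\bigl(\mathcal J(y,\zeta)+\mathcal J(y,-\zeta)\bigr)$$
and replace $\zeta^2$ by $I-y^2$. This defines the polynomial $\rho(I,y)$, which also depends on $\lambda$.

### 2.2. Reduction to the model

Put
$$[b](x)=(2\pi\nu)^{-2}\int e^{ix\cdot\xi/\nu}b(\xi)\,d\xi,\qquad\gamma=\mu^{-1}h^{-\delta/4}.$$
Take real cut-offs $\chi_0,\psi\in C_0^\infty(B(0,\frac14))$ equal to $1$ near $0$. Let $\chi_\gamma=\chi_0(\xi/\gamma)$ and $u_0=\psi[\chi_\gamma]$. Then $\|u_0\|\le C\nu^{-1}$.

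**Proposition 2.2.** *For $\tau\le1$, the difference $e(0,0,\tau)-\|E(\tau)u_0\|^2$ is negligible.*

*Proof.* Let $E_\tau=E(\tau)-E(\tau-1)$ and $u\in\operatorname{Ran}E_\tau$ with $\tau<0$. Let $\psi_1,\psi_2$ be real cut-offs in $B(0,\frac12)$ with $\psi_2=1$ on $\operatorname{supp}\psi_1$. Integration by parts gives
$$\operatorname{Re}\langle(A-\tau)u,\psi_1^2u\rangle\ge(|\tau|-C)\|\psi_1u\|^2-Ch^2\|\psi_2u\|^2.$$
The left side is at most $\|\psi_1E_\tau\|^2\|u\|^2$. Hence $\|\psi_1E_\tau\|^2\le C|\tau|^{-1}\|\psi_2E_\tau\|^2$ for $\tau\le-C$. Iterating and summing over $\tau$, we find that $\psi_1A^jE(1)$ is uniformly bounded for each $j$.

After the rescaling $x\mapsto\mu x$, the operator $A$ is an elliptic $\hbar$-differential operator with uniformly smooth coefficients in a fixed ball. By interior estimates, $u_1=\psi(\mu x)u$ satisfies
$$\|(\nu D)^\alpha u_1\|\le C_\alpha\mu^{-|\alpha|}\|u\|\qquad\text{for }u\in\operatorname{Ran}E(1).$$
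Since $\mu\gamma=h^{-\delta/4}$, Fourier inversion shows that $u(0)-\langle u_1,[\chi_\gamma]\rangle$ is negligible times $\|u\|$. Also $[\chi_\gamma]$ is negligible outside $B(0,c/\mu)$. So the same holds for $u(0)-\langle u,u_0\rangle$. The claim follows, because $e(0,0,\tau)^{1/2}$ is the norm of the functional $u\mapsto u(0)$ on $\operatorname{Ran}E(\tau)$. ∎

**Proposition 2.3.** *There is a unitary Fourier integral operator $U$ associated with $\Phi$ with the following properties.*

(i) *For smooth $a$ supported near the origin, $U^*\operatorname{Op}(a)U=\operatorname{Op}(a\circ\Phi+\nu^2r)$, with $r$ bounded in $S(1)$.*

(ii) *Up to a negligible error, $U^*[\chi_\gamma]=[b]$. Here $b$ is supported in $|\xi|\le C\gamma$ and $|\partial^\alpha b|\le C_\alpha\gamma^{-|\alpha|}$. On $|\xi|\le c\gamma$ we have $b=\mathcal J^{1/2}+\nu b'$, with $b'$ bounded in $C^\infty$.*

*Proof.* Factor $\Phi$ into a translation along $L$, a linear symplectic map preserving $L$, and a map $\Phi'$ tangent to the identity at $0$. Quantize the first two by a linear change of variables and multiplication by exponentials of linear and quadratic phases.

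The isotopy $t^{-1}\Phi'(t\,\cdot)$ preserves $L$. So it is generated near $0$ by real Hamiltonians $g_t\in C_0^\infty$ that vanish on $L$. Quantize $\Phi'$ by the propagator of $\operatorname{Op}(g_t)$. Then (i) is Egorov's theorem [Zw, Chapter 11]. The term of order $\nu$ is absent because the quantization is Weyl's.

Since $g_t|_L=0$, the operator $i\nu^{-1}\operatorname{Op}(g_t)$ acts on amplitudes as the Lie derivative on half-densities, plus terms $\nu^j$ times differential operators of order $j+1$, $j\ge1$. The transport equations give
$$b\sim\mathcal J^{1/2}\,\chi_\gamma\circ\Phi+\sum_{j\ge1}\nu^j\mathcal L_j(\chi_\gamma\circ\Phi),$$
with $\mathcal L_j$ of order at most $2j$. The first two factors act by expansions of the same form. As $\nu/\gamma^2\le h^{\delta/2}$, the series is asymptotic, and unitarity controls the remainder. ∎

Decompose $L^2(\mathbb R^2)$ into the eigenspaces of $\hat I=\operatorname{Op}(I)$, which we call levels. The component of $u$ at level $m$ is
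$$u_m(y)=(2\pi\nu)^{-1/2}\iint e^{-ix_2y/\nu}\phi_m(y-x_1)u(x)\,dx.$$
At each level $\hat I=I_m$, $y$ acts by multiplication, and $\eta$ acts as $\nu D_y$.

Let $\Pi$ project onto the levels with $s_m\le h^{-\delta}$, and put $\Psi=\Pi[b]$. We have $\|\hat I^k[b]\|\le C_k\gamma^{2k}\nu^{-1}$ and $\gamma^2=\lambda h^{-\delta/2}$. So $\Psi-[b]$ is negligible.

Fix a small $\epsilon_0>0$. Extend $q\ge c$ and $w$ from $\{|y|,|\eta|\le\epsilon_0\}$ to functions bounded with all derivatives. Let $\hat\chi=\operatorname{Op}(\chi(y,\eta))$, where $\chi$ is real, is supported inside this square and equals $1$ near $0$. Define
$$H=A/\nu,\qquad H_0=\bigoplus_m\frac{s_m+w(y)}\nu,\qquad T=\psi U\hat\chi,$$
the last two on $\operatorname{Ran}\Pi$. Both $T\Psi-u_0$ and $T^*T\Psi-\Psi$ are negligible.

**Proposition 2.4.** *There is a self-adjoint operator $H_1=QH_0Q+Y$ on $\operatorname{Ran}\Pi$ such that*
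$$\bigl\|HT-TH_1-\psi U[H_1,\hat\chi]\bigr\|\le Ch^{\delta/2}.\tag{2.4}$$
*The operators $Q\ge c$ and $Y$ are self-adjoint and preserve the levels. They act there as pseudodifferential operators with symbols bounded in $S(1)$, uniformly in $m$.*

*Proof.* A product of $k$ factors $\operatorname{Op}(z)$, $\operatorname{Op}(\zeta)$ has norm $O(h^{k\delta/2})$ on $\operatorname{Ran}\Pi$. By Taylor's formula the same holds for the quantization of any symbol $O_k$. In particular, $\hat\chi\Pi$ is microlocalized in $\{z=\zeta=0\}\times\operatorname{supp}\chi$.

Near this set, $\lambda A$ conjugated by $U$ has the symbol
$$q\cdot(I+\lambda w)+O_N+\nu^2r,$$
with $r$ real and bounded in $S(1)$. Divide by $\lambda\nu\ge h^4$. The term $O_N$ becomes negligible. Replacing $r$ by its value at $z=\zeta=0$ costs $O(\hbar h^{\delta/2})$.

Next, $\operatorname{Op}(I^j)-\hat I^j$ is $\nu^2$ times a polynomial in $\hat I$ and $\nu$. So the remaining operator preserves the levels, and at level $m$ it equals
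$$\nu^{-1}\operatorname{Op}\bigl(q(I_m,y,\eta,\lambda)(s_m+w)\bigr)+\hbar\operatorname{Op}(r_m),$$
with $r_m$ bounded in $S(1)$. Call this operator $H_1$, and let $Q=\operatorname{Op}(q(I_m,\cdot)^{1/2})$ at level $m$. Gårding's inequality gives $Q\ge c$. The composition formula shows that $H_1-QH_0Q$ has a bounded symbol, because $\nu s_m\le1$. ∎

### 2.3. Calculations

Put $E_0=\mathbf 1_{(-\infty,0]}(H_0)$. Call a level *low* if $s_m\le2\sup|w|+1$. There are $O(\hbar^{-1})$ low levels. At all other levels $H_0\ge s_m/(2\nu)$, and hence $H_1\ge cs_m/\nu$.

**Proposition 2.5.** *For $\sigma\ge1$,*
$$\|(H_0\pm i\sigma)^{-1}\Psi\|^2\le CR/\sigma,\qquad\bigl|\,\|E_0\Psi\|^2-\mathcal E[w,\rho]\,\bigr|\le CR.\tag{2.5}$$

*Proof.* Write $b$ as a function of $(z,\zeta)$. Direct substitution gives
$$\Psi_m=(2\pi\nu)^{-1/2}\,b(y,-\nu D_y)\phi_m,$$
with the left quantization. By the Calderón–Vaillancourt theorem, $\|\Psi_m\|^2\le C/\nu$. The levels that are not low therefore contribute to the first expression in (2.5) at most
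$$C\sum_m\frac{\nu^{-1}}{\sigma^2+s_m^2/\nu^2}\le\frac C{\hbar\sigma}.$$

At low levels, $\phi_m$ is negligible microlocally outside $|(y,\zeta)|\le c\gamma$. So we may replace $b$ by the Taylor polynomial of weight $N$ of $\mathcal J^{1/2}+\nu b'$, and we may restrict to $|y|\le\epsilon_0$. Eliminate higher derivatives using $\nu^2\phi_m''=(y^2-I_m)\phi_m$. Up to a negligible error in $L^2$,
$$(2\pi\nu)^{1/2}\Psi_m=(a_0+\nu\tilde a_0)\phi_m+i(a_1+\nu\tilde a_1)\nu\phi_m'.\tag{2.6}$$
The four coefficients are polynomials in $(I_m,y)$ with bounded coefficients. Moreover $a_0,a_1$ are real, and $a_0+a_1\zeta$ is the Taylor polynomial of $\mathcal J^{1/2}(y,\zeta)$ when $I=y^2+\zeta^2$.

In particular, the right side of (2.6) has square modulus at most $C\Xi_m$. By Proposition 1.1, the low levels contribute to the first expression at most
$$\frac C\sigma\int\frac{\nu\sigma}{(\nu\sigma)^2+\tau^2}\,R(\tau-w(0))\,d\tau\le\frac C\sigma R(w(0)).$$
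For the last inequality, use $R(\tau-w(0))\le CR(w(0))$ where $|\tau-w(0)|\ge|w(0)|/2$. On the complement the Poisson kernel is at most $|w(0)|^{-1}$, and $|\tau-w(0)|^{-1/6}$ is integrable.

We also have $R(w(0))\asymp R$. If $\lambda\le\hbar$, this follows from $w(0)=W(0)+O(\lambda)$. If $\lambda\ge\hbar$, both are of order $\hbar^{-1}$. This proves the first estimate.

For the second, note that $a_0^2+a_1^2(I-y^2)$ agrees with $\rho$ through weight $N$, and that
$$(\nu\phi_m')^2=(I_m-y^2)\phi_m^2+\nu^2(\phi_m\phi_m')'.$$
Hence, up to a negligible error in $L^1$,
$$2\pi\nu|\Psi_m|^2=\rho(I_m,y)\phi_m^2+\nu a_1^2\,(\phi_m\cdot\nu\phi_m')'+O(\nu\,\Xi_m).$$
Integrate over $\{s_m+w\le0\}$, integrating the middle term by parts. After division by $2\pi\nu$, the last two terms give $O(1+\Xi_m(y_m))$, where $s_m+w(y_m)=0$. By Proposition 1.1, their sum over the low levels is $O(R)$. The first term gives (1.2), since the region $\epsilon_0\le|y|\le1$ is negligible there. ∎

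### 2.4. Tauberian estimate

We use the function
$$\vartheta(t)=\frac12-\frac t{2\sqrt{1+t^2}}=\frac12-\frac1{4\pi}\int_{\mathbb R}\sum_\pm(t\pm i\sigma)^{-1}ds,\qquad\sigma=\sqrt{1+s^2}.\tag{2.7}$$
It differs from $\mathbf 1_{t\le0}$ by $O((1+t^2)^{-1})$. The next proposition shows that $Q$ and $Y$ do not affect the principal part.

**Proposition 2.6.** *For $\sigma\ge1$,*
$$\|(H_1\pm i\sigma)^{-1}\Psi\|^2\le CR/\sigma,\qquad\bigl|\langle\vartheta(H_1)\Psi,\Psi\rangle-\|E_0\Psi\|^2\bigr|\le CR.$$

*Proof.* Let $\mathcal A$ be the algebra of uniformly bounded operators whose iterated commutators with $H_0$ are all uniformly bounded. It contains $Q$ and $Y$, and $H_1=Q^2H_0+Y'$ with $Y'\in\mathcal A$. Hence $H_1^2+\sigma^2\asymp H_0^2+\sigma^2$ as quadratic forms. Inverting this and using (2.5) gives the first estimate.

Let $\Pi_j=\mathbf 1_{(j,j+1]}(H_0)$. For $B\in\mathcal A$ and $|j-k|\ge3$,
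$$\|\Pi_jB\Pi_k\|\le\frac{\|\Pi_j[H_0,B]\Pi_k\|}{|j-k|-2}.$$
By iteration these norms decay faster than any power of $|j-k|$. Put $E_0^\perp=1-E_0$. Summing over $k<0\le j$, we see that $E_0^\perp BE_0$ is *smoothing*: it stays uniformly bounded after multiplication by powers of $H_0$ on both sides.

Let $H_2=E_0H_1E_0+E_0^\perp H_1E_0^\perp$. Then $H_1-H_2$ is smoothing, and so $H_2^2+1\asymp H_0^2+1$. Moreover,
$$E_0H_1E_0\le E_0QE_0^\perp H_0QE_0+C\le C',$$
and in the same way $E_0^\perp H_1E_0^\perp\ge-C'$. Since $H_2$ commutes with $E_0$, it follows that
$$\pm\bigl(\vartheta(H_2)-E_0\bigr)\le C(1+H_2^2)^{-1}\le C(1+H_0^2)^{-1}.$$
Finally, the resolvent identity gives
$$\bigl|\langle((H_1\pm i\sigma)^{-1}-(H_2\pm i\sigma)^{-1})\Psi,\Psi\rangle\bigr|\le\frac C{\sigma^2}\,\|(H_0+i)(H_1-H_2)(H_0+i)\|\,\|(H_0+i)^{-1}\Psi\|^2.$$
Integrate this in (2.7) and apply (2.5). ∎

**Proposition 2.7.** *We have*
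$$|e(0,0,0)-\mathcal E[w,\rho]|\le CR,\qquad e(0,0,\nu)-e(0,0,-\nu)\le CR.$$

*Proof.* Put $v_\pm=(H_1\pm i\sigma)^{-1}\Psi$ and
$$n(\sigma)^2=\min\bigl(R/\sigma,\ \nu^{-2}\sigma^{-2}\bigr).$$
Then $\|v_\pm\|\le Cn(\sigma)$ and $n(\sigma)\ge1/\sigma$.

Choose $\chi_1(y,\eta)\in C_0^\infty$ equal to $1$ near $\operatorname{supp}\nabla\chi$ and to $0$ near the origin, and let $\hat\chi_1=\operatorname{Op}(\chi_1)$. Then $\hat\chi_1\Psi$ and $[H_1,\hat\chi](1-\hat\chi_1)$ are negligible, and
$$\hat\chi_1v_\pm=(H_1\pm i\sigma)^{-1}\bigl(\hat\chi_1\Psi+[H_1,\hat\chi_1]v_\pm\bigr).$$
At level $m$, both $[H_1,\hat\chi]$ and $[H_1,\hat\chi_1]$ have norm $O(1+s_m)$. The resolvent has norm at most $1/\sigma$ at low levels and at most $C\nu/s_m$ at the others. Since $\nu s_m\le h^{\delta/2}$, we obtain
$$\|[H_1,\hat\chi]v_\pm\|\le C(\sigma^{-1}+h^{\delta/2})\,n(\sigma).$$
By (2.4),
$$(H\pm i\sigma)Tv_\pm=T\Psi+r_\pm,\qquad\|r_\pm\|\le C(\sigma^{-1}+h^{\delta/2})\,n(\sigma).$$
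It follows first that $\|(H\pm i\sigma)^{-1}T\Psi\|\le Cn(\sigma)$, and then that
$$\bigl|\langle(H\pm i\sigma)^{-1}T\Psi-Tv_\pm,T\Psi\rangle\bigr|=\bigl|\langle r_\pm,(H\mp i\sigma)^{-1}T\Psi\rangle\bigr|\le C(\sigma^{-1}+h^{\delta/2})\,n(\sigma)^2.$$
The integral of the right side in $s$ is at most $CR(1+h^{\delta/2}|\log h|)\le CR$. So (2.7) gives
$$\langle\vartheta(H)T\Psi,T\Psi\rangle=\langle\vartheta(H_1)\Psi,T^*T\Psi\rangle+O(R).$$
By Propositions 2.5 and 2.6, the right side is $\mathcal E[w,\rho]+O(R)$.

The bound $\|(H+i)^{-1}T\Psi\|^2\le CR$ allows us to replace $\vartheta(H)$ by $E(0)$. It also gives $\|(E(\nu)-E(-\nu))T\Psi\|^2\le CR$. Proposition 2.2 completes the proof. ∎

### 2.5. Strong magnetic field

Equip the ball with the metric $Fg_{jk}$, where $(g_{jk})=(g^{jk})^{-1}$. Let $K$ be its Gauss curvature and $\alpha=|\nabla W|$. Subscripts on $W$ denote covariant derivatives in an orthonormal frame whose first vector is $\nabla W/\alpha$. Put $\Delta W=W_{11}+W_{22}$, and let $\varkappa_j$ be the components of $\nabla\log F$. With all quantities evaluated at the point under study, define
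$$w^\circ=W+\alpha y+w_2y^2+w_0\lambda,\qquad\rho^\circ=F_{12}\,(1+\beta_1y+\beta_0\lambda),\tag{2.8}$$
where
$$\begin{aligned}w_2&=\tfrac12W_{11}-\tfrac16W_{22},& w_0&=\tfrac14\alpha^2-\tfrac14W\Delta W-\tfrac16WW_{22}+\tfrac14KW^2,\\ \beta_1&=\frac{W_{22}}{3\alpha}+\varkappa_1,&\beta_0&=\tfrac12\Delta W+\tfrac12\alpha\varkappa_1-\tfrac14KW.\end{aligned}$$
For the pilot-model these reduce to $w^\circ=\bar w$ and $\rho^\circ=1$.

**Proposition 2.8.** *If $h^{-1/2}\le\mu\le h^{-1}$, then $|e(0,0,0)-\mathcal E[w^\circ,\rho^\circ]|\le CR$.*

*Proof. Step 1: the Birkhoff form through weight 4.* Consider two systems of canonical coordinates in which the Taylor polynomial of $p$ of weight $4$ is invariant under rotations of $(z,\zeta)$. To this order they differ by a linear map preserving $I$ and by flows of polynomials $g$ of weights $3$ and $4$. Each $\{g,I\}$ is invariant and has zero average, so it vanishes. Such maps preserve the form reached in Step 1 of Proposition 2.1. We may therefore compute in any such system.

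Choose coordinates in which the metric is $(1-\frac K2|x|^2+O(|x|^3))\,dx^2$ and $\nabla W(0)=(\alpha,0)$. The magnetic form is the area form of this metric. The change of coordinates contributes the factor $F_{12}$ to $\mathcal J$.

In a suitable gauge and in the coordinates (2.1),
$$p/F=I+\lambda W(y-z,-\eta-\zeta)+p_4+\dots,$$
where $p_4$ is the quartic curvature term. Average $p_4$ over the cyclotron circle with centre $x_c=(y,-\eta)$. The metric contributes $\frac K2I(|x_c|^2+I)$ and the extra flux contributes $-\frac K2I(|x_c|^2+\frac12I)$. Taking $z-\lambda\alpha/2$ as the new $z$ and averaging the terms of weight $4$, we reduce $p/F$ to
$$f=I+\tfrac14KI^2+\lambda W(y,-\eta)+\tfrac14\lambda I\Delta W-\tfrac14\lambda^2\alpha^2.$$
Through weight $2$ this gives
$$\widetilde W=W(y,-\eta)+\tfrac14\lambda(KW^2-W\Delta W-\alpha^2).$$

In $p=Ff$, remove the non-invariant terms of $F$ by flows of multiples of $f$. These preserve $\{f=0\}$, and hence $\widetilde W$. The generator of weight $3$ is
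$$g=\tfrac12(I+\lambda W)(\varkappa_2z-\varkappa_1\zeta),$$
and the new coordinates are $(z+\partial_\zeta g,\ \zeta-\partial_zg)$. In these coordinates the area element of the fibre is $F_{12}\,dz\,d\zeta$ through weight $1$. On the fibre, through weight $2$,
$$y=z+\tfrac12\lambda\alpha+\varkappa_1\zeta^2-\varkappa_2z\zeta+\tfrac12\varkappa_1(I+\lambda W).$$
Therefore, on the fibre,
$$\widetilde W=W+\alpha z+c_0\lambda+c_1z^2+c_2z\zeta+c_3\zeta^2+\dots,$$
where
$$c_0=\tfrac14(\alpha^2-W\Delta W+KW^2)+\tfrac12\alpha\varkappa_1W,\quad c_1=\tfrac12(W_{11}+\alpha\varkappa_1),\quad c_3=\tfrac12(W_{22}+3\alpha\varkappa_1).$$

*Step 2: the fibre.* Straighten so that $\widetilde W=W+\alpha y$. To leading order, the correction (2.3) of weight $3$ introduces $y'=y+g_1$ and $z'=z+\partial_\zeta g$. The requirement $y'=z'$ on the fibre gives
$$-\alpha g_1=c_0\lambda+(c_1-\tfrac13c_3)y^2+\tfrac13c_3I,\qquad2\alpha\,\partial_Ig_0=c_2y.$$
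Substitute $I=-\lambda W$ in $\widetilde W=W+\alpha y'-\alpha g_1$. This gives $w=w^\circ$ through weight $2$.

On the fibre, $(z',\zeta')=(z+\omega\zeta,\ \zeta-\omega z)$ with $\omega=(c_2z+\frac23c_3\zeta)/\alpha$. The inverse map has Jacobian $1+\frac{2c_3}{3\alpha}z-\frac{c_2}\alpha\zeta+\dots$. Hence
$$\rho=F_{12}(1+\beta_1y+\rho_2+\dots),$$
where $\rho_2$ has weight $2$.

Suppose $W<0$. The set $\{\xi:p(0,\xi)\le0\}$ has area $\pi\lambda|W|F_{12}$. As $\lambda\to0$ with the coefficients fixed, this area equals, up to $o(\lambda^2)$, the integral of $\rho$ over the ellipse
$$\zeta^2+(1+\lambda w_2)(z+\lambda\alpha/2)^2\le-\lambda W-\lambda^2(w_0-\alpha^2/4).$$
Compare the coefficients of $\lambda^2$. The mean of $\rho_2$ over the disc $I\le-\lambda W$ is then
$$\lambda\bigl(\tfrac12w_2+\tfrac12\alpha\beta_1-(w_0-\alpha^2/4)/W\bigr)=\lambda\beta_0.\tag{2.9}$$

*Step 3: the discarded terms.* In the present range $\nu^{1/2}\le\lambda^{1/2}\le\hbar$, so $\lambda^{3/2}\le\nu$. Terms of $\rho$ of weight at least $3$ contribute $O(\nu^{-1}\hbar^{-1}\lambda^{3/2})=O(\hbar^{-1})$ to (1.2).

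For the term $\rho_2-\lambda\beta_0$, replace the domain of integration by $\mathbb R$ if $s_m+W\le0$ and by the empty set otherwise. By Chebyshev's inequality, the integral at level $m$ changes by at most $C\lambda\min(1,\lambda(s_m+W)^{-2})$. These errors sum to $O(\lambda)$.

Since $\int y^2\phi_m^2=I_m/2$, what remains is a Riemann sum for
$$(2\pi\nu)^{-1}\iint_{I\le-\lambda W}(\rho_2-\lambda\beta_0)\,dz\,d\zeta,$$
with error $O(\lambda)$. This integral vanishes by (2.9). The total contribution to (1.2) is thus $O(\lambda/\nu)=O(\hbar^{-1})$.

Replacing $w$ by $w^\circ$ affects only the set where $|s_m+w(y)|\le C(\lambda^{3/2}+|y|^3)$. Let $C_2$ be a large constant. The part $|y|\le C_2\lambda^{1/2}$ of this set lies in $|s_m+w|\le C\nu$, and it contributes $O(R)$ by Proposition 1.1.

By the last line of (1.3), the rest contributes $O(\nu^{-3/2}|y_m|^3e^{-cy_m^2/\nu})$ at level $m$, up to negligible terms. The points $y_m$ are $c\sqrt\nu$-separated, so the sum is $O(1)$. Now apply Proposition 2.7. ∎

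### 2.6. Main theorem

**Theorem 2.9.** *Let $A$ satisfy (0.1) and (0.2), and let $x\in B(0,\frac12)$.*

(i) *Let $\delta>0$ and $h^{-\delta}\le\mu\le h^{-1}$. Let $w,\rho$ be the polynomials of §2.1 at $x$, whose degrees are bounded in terms of $\delta$ only. Then*
$$|e(x,x,0)-\mathcal E[w,\rho]|\le C\mu^{-1}h^{-1}+C\mu^{1/2}h^{-1/2}\Bigl(1+\frac{|V(x)|}{\mu h}\Bigr)^{-1/6}.$$
*The same bound holds for $e(x,x,h/\mu)-e(x,x,-h/\mu)$.*

(ii) *If $h^{-1/2}\le\mu\le h^{-1}$, then (i) holds with the explicit polynomials (2.8).*

(iii) *Assume also (0.3). Take as principal part the Weyl term of (0.4) for $\mu\le h^{-1/6}$, and $\mathcal E[w,\rho]$ with $\delta=\frac16$ for larger $\mu$. Then for all $1\le\mu\le h^{-1}$ the remainder is at most*
$$C\bigl(\mu^{-1}h^{-1}+\mu^{2/3}h^{-1/3}\bigr).$$

(iv) *For every $1\le\mu\le h^{-1}$, no principal part that depends only on the restriction of $A$ to $B(0,1)$ gives a uniform remainder of smaller order than the one in (iii).*

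*Proof.* Statements (i) and (ii) are Propositions 2.7 and 2.8. Under (0.3), the bound in (i) has the order stated in (iii). For $\mu\le h^{-1/6}$, the right side of (0.4) is $O(\mu^{-1}h^{-1})$. This proves (iii). Statement (iv) is Proposition 1.2 with $t_0=256$. ∎

Proposition 1.2 also shows that the dependence on $V(x)$ in (i) is optimal for $V(x)\le-C(\mu h+\mu^{-2})$.

### 2.7. Problems

**Problem 2.10.** Remove (0.3) when $\mu$ grows more slowly than every power of $h^{-1}$. There the remainder $O_N$ in (2.2) is not negligible, and the proof above does not apply.

**Problem 2.11.** Find the optimal remainder near a non-degenerate critical point of $V/F$, where Step 2 of Proposition 2.1 fails.
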